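\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\dd}{\partial}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\Lpar}{\Lambda_{\mathit{par}}}
\newcommand{\Lcl}{\Lambda_{\mathit{clasp}}}
\newcommand{\Lpi}{\Lambda_{\mathit{pinch}}}

\begin{document}

\title[Short Reeb chords and immersed Lagrangian fillings]
{Short Reeb chords and immersed Lagrangian fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pan and Rutherford proved that for $\rho\neq1$ every $\rho$-graded augmentation
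of a Legendrian link in $J^1\R$ is induced by an immersed exact Lagrangian
filling, and that for $\rho=1$ it is induced by a cobordism from the unknot. We
give a short proof that uses neither the cellular DGA nor Morse complex
families. An action estimate shows that an augmentation extends over a clasp
move if it sends a certain short Reeb chord to $0$, and over a pinch move if it
sends that chord to $1$. It follows that a plat representing a minimal
counterexample has no crossings.
\end{abstract}

\maketitle

\section{Introduction}

The Legendrian contact homology DGA, $\alg(\Lambda)$, of a Legendrian link
$\Lambda\subset J^1\R$ is functorial under exact Lagrangian cobordisms
\cite{EHK}. An embedded exact Lagrangian filling of $\Lambda$ therefore
determines an augmentation $\alg(\Lambda)\to\Z/2$. Many augmentations are not
obtained in this way, and one is led to allow fillings with double points.

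The framework for doing so was built by Pan and Rutherford in \cite{PR1}. An
immersed cobordism is represented by its Legendrian lift, a {\bf conical
Legendrian cobordism} $\Sigma:\Lambda_-\to\Lambda_+$, whose Reeb chords are the
double points. There is a DGA map $f_\Sigma:\alg(\Lambda_+)\to\alg(\Sigma)$, so
each augmentation $\alpha$ of $\alg(\Sigma)$ gives an {\bf induced augmentation}
$\alpha\circ f_\Sigma$ of $\alg(\Lambda_+)$. The purpose of this article is to
give a direct proof of the main theorem of \cite{PR2}. Below, $\simeq$ denotes
DGA homotopy and $U$ is the standard Legendrian unknot with $\mathit{tb}(U)=-1$.

\begin{theorem}[{\cite[Theorem 1.2]{PR2}}]\label{thm:main}
Fix $\rho\geq0$. Let $\Lambda\subset J^1\R$ be a Legendrian link with a
$\Z/\rho$-valued Maslov potential $\mu$, and let $\e:\alg(\Lambda)\to\Z/2$ be a
$\rho$-graded augmentation.
\begin{enumerate}
\item For $\rho\neq1$, there are a conical Legendrian filling
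$\Sigma:\emptyset\to\Lambda$, with a Maslov potential extending $\mu$, and a
$\rho$-graded augmentation $\alpha$ of $\alg(\Sigma)$ such that
$\e\simeq\alpha\circ f_\Sigma$. When $\rho$ is even, $\Sigma$ is orientable.
\item For $\rho=1$, there are a conical Legendrian cobordism
$\Sigma:U\to\Lambda$ and an augmentation $\alpha$ of $\alg(\Sigma)$ such that
$\e\simeq\alpha\circ f_\Sigma$.
\end{enumerate}
\end{theorem}

The original proof first extends the cellular DGA of Rutherford and Sullivan
\cite{RS}, together with its comparison with Legendrian contact homology, to
cobordisms. It then translates augmentations into Morse complex families, puts
these in Henry's normal form \cite{Henry}, and carries out a nested induction
with ten cases. The cobordism classification in \cite{PR3} reaches
augmentations through the same translation. None of these tools is used here.
From the theory of contact homology we need only the definition and
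functoriality of $f_\Sigma$, basic properties of gradient flow trees, and the
fact that a stabilized link has no augmentation.

\subsection{Methods and outline}
The proof has two steps.

\begin{enumerate}
\item Push two adjacent strands of a front together until the Reeb chord $c$
between them is very short. We show that $\e$ is induced by the cobordism that
passes the strands through each other if $\e(c)=0$, and by the cobordism that
pinches them if $\e(c)=1$; see Proposition \ref{prop:local}.
\end{enumerate}

There is no need to compute $f_\Sigma$ for this. On the long chords it is
unitriangular for reasons of action, so the equation $\alpha\circ f_\Sigma=\e$
can be solved recursively.

\begin{enumerate}
\item[(2)] By (1), the theorem holds for a front containing a square
$\sigma_k^2$ of a crossing if it holds with $\sigma_k^2$ replaced by $1$ and by
$\sigma_k$. We deduce that an extremal counterexample in plat position has no
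crossings; see Proposition \ref{prop:all}.
\end{enumerate}

Section \ref{sec:background} recalls the results that we cite and records their
formal consequences. Step (1) occupies Section \ref{sec:local}, and step (2)
occupies Section \ref{sec:plats}.

\begin{remark}
Several of the ideas have earlier sources. Building the filling from isotopies,
clasps and pinches is the strategy of \cite{PR2}. The DGA map of a pinch was
studied in \cite{EHK} and \cite{DR}, and our argument for triangularity is a
flow tree version of the kind of action argument used in \cite{DR}. The effect
of a clasp move on holomorphic disks, for Legendrians of dimension at least two,
is studied in \cite{Strakos}. The alternative in (1) is a cobordism version of
the Legendrian skein relation of Rutherford \cite{Ru}, which Haiden
\cite{Haiden} interprets by means of Maurer--Cartan elements. Skein inductions
on fronts appear in \cite{Ru,NgSkein}. The manipulation of words in (2) is
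adapted from the standard one for Markov traces on Hecke algebras \cite{Jones}.
\end{remark}

\section{Cobordisms and induced augmentations}\label{sec:background}

In Sections \ref{sec:functor} and \ref{sec:trees} we state the facts that we
take from \cite{PR1} and \cite{Ekh}. In Section \ref{sec:good} we check that the
conclusion of Theorem \ref{thm:main} passes from the bottom of a cobordism to
its top.

\subsection{Conical Legendrian cobordisms}\label{sec:functor}
Fix $\rho\geq0$. Algebras are defined over $\Z/2$ and graded by $\Z/\rho$, and
all augmentations are $\rho$-graded. Links are closed and non-empty, except that
the negative end of a cobordism may be empty.

A {\bf Maslov potential} $\mu$ is a locally constant $\Z/\rho$-valued function
away from the cusps that is one greater on the upper sheet of a cusp than on the
lower sheet. A Reeb chord $a$ is a critical point of a positive {\bf difference
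function} $z_u-z_l$ between the heights of two sheets. Its {\bf length}
$\ell(a)$ is the critical value, and its degree is
\begin{equation}\label{eq:degree}
|a|=\mu(u)-\mu(l)+\mathrm{ind}(a)-1,
\end{equation}
where $\mathrm{ind}$ is the Morse index. A free DGA is {\bf triangular} if its
generators can be ordered so that the differential of each involves only earlier
ones. Augmentations $\e,\e'$ are {\bf homotopic} if $\e+\e'=K\dd$ for an
$(\e,\e')$-derivation $K$ of degree $1$, that is, a linear map with
$K(ab)=K(a)\e'(b)+\e(a)K(b)$. For triangular DGAs this is an equivalence
relation.

A conical Legendrian cobordism $\Sigma:\Lambda_-\to\Lambda_+$ is an embedded
Legendrian surface in $J^1(\R_{>0}\times\R)$, with base coordinates $(s,x)$,
that is compact over compact intervals of $s$ and has the following ends. For
small (resp.\ large) $s$, its front is the front of $\Lambda_-$ (resp.\
$\Lambda_+$) with $z$ multiplied by $s$ and shifted by a constant. We call
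$\Sigma$ {\bf graded} if it carries a Maslov potential extending those of its
ends.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2, Section 6]{PR1}}]\label{thm:functor}
A graded cobordism $\Sigma:\Lambda_-\to\Lambda_+$ determines a diagram of
triangular DGAs
\[
\alg(\Lambda_+)\xrightarrow{\ f_\Sigma\ }\alg(\Sigma)\hookleftarrow\alg(\Lambda_-),
\]
where $\alg(\Sigma)$ is freely generated by the Reeb chords of $\Sigma$ and of
$\Lambda_-$. The following hold up to immersed homotopy.
\begin{enumerate}
\item The diagram depends only on the conical Legendrian isotopy class of
$\Sigma$.
\item The diagram of a trivial cobordism consists of identity maps.
\item The concatenation of $\Sigma':\Lambda''\to\Lambda'$ and
$\Sigma:\Lambda'\to\Lambda$ has the diagram
$\alg(\Lambda)\to\mathcal P\hookleftarrow\alg(\Lambda'')$, where $\mathcal P$ is
the pushout of
$\alg(\Sigma)\hookleftarrow\alg(\Lambda')\xrightarrow{f_{\Sigma'}}\alg(\Sigma')$
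and the maps are the evident composites.
\end{enumerate}
\end{theorem}

All we need to know about {\bf immersed homotopy} is that it provides DGA maps
in both directions between the middle terms of two diagrams, commuting up to DGA
homotopy with the maps from $\alg(\Lambda_+)$. Say that a diagram with first map
$f$ {\bf induces} $\e$ if $\e\simeq\alpha f$ for some augmentation $\alpha$ of
the middle term. Immersed homotopic diagrams then induce the same augmentations.

\subsection{Gradient flow trees}\label{sec:trees}
We recall the definition of the diagram from \cite[Section 6]{PR1}. In the
conical ends, replace the factor $s$ by a positive function $h(s)$ with a single
critical point in each end: a non-degenerate minimum at $s_-$ in the negative
end and a non-degenerate maximum at $s_+$ in the positive end. The Reeb chords
of the new surface are those of $\Sigma$, together with a copy $a^\pm$ over
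$s=s_\pm$ of each chord $a$ of $\Lambda_\pm$. The generators of $\alg(\Sigma)$
are the chords with $s<s_+$.

Both $\dd$ and $f_\Sigma$ count rigid gradient flow trees in
$[s_-,s_+]\times\R$ that have one positive puncture and whose negative punctures
are generators. A tree contributes the word of its negative punctures, which is
$1$ if there are none. For $\dd q$ the positive puncture is $q$, and for
$f_\Sigma(a)$ it is $a^+$. The metric is a product near $s=s_\pm$ and must be
regular. Regularity is achieved by arbitrarily small perturbations of the metric
and the Legendrian, first at the ends and then in between; see
\cite[Theorem 1.1]{Ekh} and \cite{PR1}. These choices do not affect the immersed
homotopy class.

A rigid tree with positive puncture $a$ and negative punctures $b_1,\dots,b_p$
has the following properties \cite[Sections 2 and 3]{Ekh}.
\begin{enumerate}
\item[(T1)] Each edge is a downward gradient line of a positive difference
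function, whose values on the edge are at most $\ell(a)$. The amounts by which
these functions decrease along the edges add up to the {\bf energy}
$\ell(a)-\sum_j\ell(b_j)$. In particular, the energy is positive.
\item[(T2)] A $1$-valent vertex is a puncture or an end at a cusp edge. A
$2$-valent vertex is a puncture or a switch at a cusp edge. The edges at a
vertex of valence greater than $1$ involve at least three sheets.
\end{enumerate}
Rigid trees with a single edge are the isolated, transversely cut out gradient
lines that end at a Reeb chord or at a cusp edge joining their two sheets.

\subsection{Good links}\label{sec:good}
Put $\Lambda_*=\emptyset$ if $\rho\neq1$, and $\Lambda_*=U$ if $\rho=1$.

\begin{definition}
A link $\Lambda$ is {\bf good} if, for every Maslov potential on $\Lambda$,
every augmentation of $\alg(\Lambda)$ is induced by a graded cobordism
$\Lambda_*\to\Lambda$.
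\end{definition}

A stabilized link has no augmentation \cite{Che}, so it is good. The next lemma
is formal. Related statements appear in \cite[Section 3.2]{PR2}.

\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item Suppose that, for every Maslov potential on $\Lambda$, every augmentation
of $\alg(\Lambda)$ is induced by some graded cobordism
$\Sigma:\Lambda'\to\Lambda$ with $\Lambda'$ good. Then $\Lambda$ is good.
\item Goodness depends only on the Legendrian isotopy class.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\e\simeq\alpha f_\Sigma$. Since $\Lambda'$ is good, there are
$\Sigma':\Lambda_*\to\Lambda'$ and an augmentation $\alpha'$ of $\alg(\Sigma')$
with a homotopy $K$ from $\alpha|_{\alg(\Lambda')}$ to
$\beta:=\alpha'f_{\Sigma'}$. Extend $\beta$ to an algebra map on $\alg(\Sigma)$,
and $K$ to an $(\alpha,\beta)$-derivation, by setting
\[
K(q)=0,\qquad \beta(q)=\alpha(q)+K(\dd q)
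\]
on the remaining generators $q$, in triangular order.

We claim that $\beta\dd=0$ and $\alpha+\beta=K\dd$. If these identities hold on
the subalgebra generated by $\alg(\Lambda')$ and the generators before $q$, then
$\beta(\dd q)=\alpha(\dd q)+K(\dd\dd q)=0$. So $\beta\dd=0$ after adjoining $q$.
On this larger subalgebra, $\alpha+\beta$ and $K\dd$ are
$(\alpha,\beta)$-derivations that agree on generators, so they are equal. This
proves the claim.

Now $\beta$ and $\alpha'$ define an augmentation of the pushout $\mathcal P$,
and $\beta f_\Sigma\simeq\alpha f_\Sigma\simeq\e$. By Theorem
\ref{thm:functor}(3), the concatenation of $\Sigma'$ and $\Sigma$ induces $\e$.

(2) Let $\Sigma:\Lambda'\to\Lambda$ be the trace of a Legendrian isotopy, with
$z$ multiplied by $s$, and let $\Sigma':\Lambda\to\Lambda'$ be the trace of the
reverse isotopy. Any Maslov potential on $\Lambda$ extends over both. Their
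concatenation is isotopic to the trivial cobordism, so the pushout diagram
induces every augmentation of $\alg(\Lambda)$. Composing with
$\alg(\Sigma)\to\mathcal P$ shows that $\Sigma$ does too. If $\Lambda'$ is good,
then (1) applies.
\end{proof}

\section{Extending augmentations past a short Reeb chord}\label{sec:local}

We construct three elementary cobordisms in Section \ref{sec:models}, and extend
augmentations over them in Section \ref{sec:extend}.

As usual, a front is written from left to right as a word in crossings
$\sigma_k$, left cusps $l_k$ and right cusps $r_k$. Strands are numbered from
the top, and each of these letters involves the strands $k$ and $k+1$. Fix a
closed front $XY$ that has at least $k+1$ strands between $X$ and $Y$.

\subsection{The local models}\label{sec:models}
Push the strands $k$ and $k+1$ together between $X$ and $Y$ until they are the
graphs $z=\pm x^2$ near $x=0$. Call them the {\bf active} strands. The result is
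a Legendrian link with one double point, and we may assume that it is otherwise
generic. Thus its Reeb chords $a_1,\dots,a_N$ are non-degenerate, have lengths
$0<\ell_1<\dots<\ell_N$, and lie over distinct points $x_i\neq0$. Moreover, we
can choose disjoint closed intervals $J_0=[-R,R]$ and $J_1,\dots,J_N$, with
$J_i$ centered at $x_i$, such that:
\begin{itemize}
\item There are no cusps over any of these intervals.
\item Over $J_i$, $i\geq1$, two strands have equal slope only at $a_i$.
\item Over $J_0$, the active strands are $z=\pm x^2$. The other strands lie in
$|z|>3R^2$, are more than $R^2$ apart, and have pairwise distinct slopes of
absolute value greater than $5R$.
\end{itemize}
Fix a cutoff function $\chi$ with values in $[0,1]$ that is supported in
$(-R,R)$ and equals $1$ on $[-R/2,R/2]$. Everything chosen so far is independent
of the small parameter $\delta>0$ that we now introduce.

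Choose $\psi:[0,\infty)\to[0,\infty)$, smooth on $(0,\infty)$ with
$0<\psi'\leq2$, such that $\psi(u)=u^{3/2}$ near $0$ and $\psi(u)=u$ for
$u\geq\delta$. Let $\phi$ be either $\psi$ or the identity of $\R$. For
$|t|\leq\delta$, form $\Lambda_t^\phi$ by replacing the active strands over
$J_0$ with
\[
z=\pm\phi\big(x^2+t\chi(x)\big),
\]
wherever this is defined. For small $\delta$, the function $x^2+t\chi(x)$ is at
least $\delta$ on $|x|\geq R/2$ and has no critical point except $x=0$. Also,
the new strands lie in $|z|\leq2R^2$ and have slopes at most $5R$ in absolute
value. So the only possible new Reeb chord joins the active strands at $x=0$. We
obtain three links:
\[
\begin{array}{lll}
\Lpar=\Lambda^{\mathrm{id}}_{\delta}=\Lambda^{\psi}_{\delta}
  &\quad\text{with front}\quad& XY,\\[2pt]
\Lcl=\Lambda^{\mathrm{id}}_{-\delta}
  &\quad\text{with front}\quad& X\sigma_k^2Y,\\[2pt]
\Lpi=\Lambda^{\psi}_{-\delta}
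  &\quad\text{with front}\quad& Xr_kl_kY.
\end{array}
\]
Write $c$ for the new chord of $\Lpar$. The link $\Lpi$ has no new chord.

Let $t(s)$ move monotonically from one of $\pm\delta$ to the other inside the
interval $(1-\delta,1+\delta)$, with $t'\neq0$ where $t=0$. Consider the surface
whose front over $s$ is the front of $\Lambda^\phi_{t(s)}$ with $z$ multiplied
by $s$. Since $0$ is a regular value of $x^2+t(s)\chi(x)$, it is an embedded
Legendrian, and its active sheets meet along a crossing arc if
$\phi=\mathrm{id}$ and along a cusp edge if $\phi=\psi$. This defines
\[
\Sigma_0:\Lcl\to\Lpar,\qquad
\Sigma_1:\Lpi\to\Lpar,\qquad
\Sigma_2:\Lpar\to\Lpi.
\]
For generic $t(s)$ their Reeb chords are non-degenerate.

\subsection{The extension property}\label{sec:extend}

\begin{proposition}\label{prop:local}
The following hold for all sufficiently small $\delta$.
\begin{enumerate}
\item Give $\Lpar$ a Maslov potential, and let $\e$ be an augmentation of
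$\alg(\Lpar)$. If $\e(c)=0$, the potential extends over $\Sigma_0$, and
$\Sigma_0$ induces $\e$. If $\e(c)=1$, the same is true of $\Sigma_1$.
\item If $\rho=1$, then $\Sigma_2$ induces every augmentation of $\alg(\Lpi)$.
\end{enumerate}
\end{proposition}

Let $\Sigma$ be one of the three cobordisms, and write $f=f_\Sigma$. To compute,
take $s_\pm=1\pm2\delta$, and choose $h$ with $h(s)=s$ on $[1-\delta,1+\delta]$
and with
\[
h'>0,\qquad |h-1|\leq2\delta\qquad\text{on }(s_-,s_+).
\]
The Reeb chords are then of two kinds. The {\bf long} chords are the $a_i^\pm$,
of length $h(s_\pm)\ell_i$. The {\bf short} chords join the active sheets over
$x=0$ and have length at most $4\delta$.

We work with the Euclidean metric. The perturbations needed for regularity are
made after $\delta$ is fixed, with the same choice over $\Lpar$ for $\Sigma_0$
and $\Sigma_1$. They do not affect the argument, because the estimates below
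have room to spare and the flow lines that we count are stable.

\begin{lemma}\label{lem:trees}
For sufficiently small $\delta$:
\begin{enumerate}
\item $f(a_i)=a_i^-+w_i$, where $w_i$ is a polynomial in the short generators
and $a_1^-,\dots,a_{i-1}^-$.
\item A rigid tree whose positive puncture is short is a single flow line of the
difference of the active sheets over $J_0$. In particular, the short generators
generate a sub-DGA $\mathcal S\subset\alg(\Sigma)$, and $f(c)\in\mathcal S$ when
$\Sigma=\Sigma_0$ or $\Sigma_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Over the two outer quarters of each $J_i$, $i\geq1$, all difference
functions $G$ satisfy $|\dd_xG|\geq\kappa$ for some $\kappa>0$ independent of
$\delta$. Along a gradient line in that region we have
$|dG|\geq\frac{\kappa}{2}|dx|$, for any metric close to the Euclidean one. By
(T1), there is therefore an $E>0$, independent of $\delta$, such that a tree
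with a puncture over $x_i$ and energy less than $E$ lies over $J_i$.

Consider a tree contributing to $f(a_i)$. For small $\delta$ and $j>i$ we have
$\ell(a_j^-)>\ell(a_i^+)$ and $2\ell(a_i^-)>\ell(a_i^+)$. Hence the tree has no
puncture at $a_j^-$, and at most one at $a_i^-$.

Suppose it has a puncture at $a_i^-$. Then its energy is at most
$4\delta\ell_i<E$, so it lies over $J_i$. There are no cusp edges and no other
generators over $J_i$, so by (T2) the tree is a single flow line from $a_i^+$ to
$a_i^-$.

There is exactly one such line. The difference function has the form $h(s)F(x)$,
and the segment $x=x_i$ is a flow line from $a_i^+$ to $a_i^-$. One of its
endpoints is a local extremum. The other is a saddle, and the segment is the
only separatrix of that saddle entering $s_-<s<s_+$. So the connecting line is
unique, transversely cut out, and stable under perturbation.

(2) By (T1), the difference functions on such a tree are at most $4\delta$. Over
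$x=\pm R$ all difference functions exceed $R^2/2$, and over $J_0$ so do all
except that of the active pair. If $4\delta<R^2/2$, the tree stays over $J_0$
and involves only the active sheets. By (T2) it has a single edge.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Every Maslov potential extends over $\Sigma_0$, whose cusp edges are products.
If $\e(c)=1$, then $|c|=0$. Since $c$ is a local minimum, \eqref{eq:degree}
shows that the potential is one greater on the upper active strand than on the
lower one, so it extends over $\Sigma_1$. For $\rho=1$ there is no condition.

\smallskip
\noindent{\bf Step 1.} {\it There is an augmentation $\alpha$ of $\mathcal S$,
with $\alpha f(c)=0$ for $\Sigma_0$ and $\alpha f(c)=1$ for $\Sigma_1$.}

For $\Sigma_0$ there is no cusp edge over $J_0$. By Lemma \ref{lem:trees}(2),
neither $f(c)$ nor the differential of a short generator has a constant term. So
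we let $\alpha$ send all short generators to $0$.

For $\Sigma_1$ and $\Sigma_2$, the difference of the active sheets near $x=0$ is
$G=2h(s)\psi(x^2+t(s))$. The line $x=0$ is invariant under the gradient flow,
and $\dd_x^2G>0$ on it where $t(s)>0$. Thus each short chord is a local minimum
or a saddle. A descending separatrix of a saddle runs along $x=0$ until it
reaches a local minimum or meets the cusp edge transversely, and both outcomes
are stable.

Let $\alpha$ send the minima to $1$ and the saddles to $0$. This respects the
grading, since the minima have degree $0$ by \eqref{eq:degree}. Each separatrix
contributes a minimum or the constant $1$, and in either case $\alpha$ sends
this term to $1$. The differential of a minimum is zero. A saddle $q$ with
$s<s_+$ has two descending separatrices, so $\alpha(\dd q)=1+1=0$. Finally, for
$\Sigma_1$ the saddle $c^+$ has one descending separatrix in $s<s_+$, so
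$\alpha f(c)=1$.

\smallskip
\noindent{\bf Step 2.} Extend $\alpha$ to a graded algebra map
$\alg(\Sigma)\to\Z/2$ by the recursion
\[
\alpha(a_i^-)=\e(a_i)+\alpha(w_i),\qquad i=1,\dots,N.
\]
Then $\alpha f=\e$ on the $a_i$. The same equation holds on $c$ in case (1), by
Step 1, and there is no further generator in case (2). Hence $\alpha f=\e$, and
so $\alpha\dd f=\alpha f\dd=\e\dd=0$.

By the Leibniz rule, the kernel of $\alpha\dd$ is a subalgebra. It contains
$\mathcal S$ and the image of $f$, and these generate $\alg(\Sigma)$ by Lemma
\ref{lem:trees}(1). So $\alpha$ is an augmentation.
\end{proof}

Combining Proposition \ref{prop:local} with Lemma \ref{lem:formal} gives the
only consequence of this section that we will use.

\begin{corollary}\label{cor:skein}
\begin{enumerate}
\item If $X\sigma_k^2Y$ and $Xr_kl_kY$ are good, then $XY$ is good.
\item If $\rho=1$ and $XY$ is good, then $Xr_kl_kY$ is good.
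\end{enumerate}
\end{corollary}

\section{All links are good}\label{sec:plats}

Theorem \ref{thm:main} reduces to the following statement.

\begin{proposition}\label{prop:all}
Every Legendrian link in $J^1\R$ is good.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Everything except orientability is contained in Proposition \ref{prop:all}. If
$\rho$ is even, orient each sheet of $\Sigma$ by $(-1)^\mu\,ds\wedge dx$. The
base projection reverses orientation across a cusp edge, where $\mu$ changes
parity, so this orients $\Sigma$.
\end{proof}

We prove Proposition \ref{prop:all} after two preliminary lemmas. From now on,
equality of words means Legendrian isotopy. The Reidemeister moves give
\begin{gather}
l_k\sigma_{k+1}r_k=1,\label{eq:R1}\\
l_k\sigma_{k+1}\sigma_k=l_{k+1},\qquad
l_{k+1}\sigma_k\sigma_{k+1}=l_k,\qquad
\sigma_k\sigma_{k+1}r_k=r_{k+1},\label{eq:R2}\\
\sigma_k\sigma_{k+1}\sigma_k=\sigma_{k+1}\sigma_k\sigma_{k+1}.\label{eq:R3}
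\end{gather}
In addition, distant letters commute. For instance, if $j\geq k+2$ then
$\sigma_k\sigma_j=\sigma_j\sigma_k$, $l_k\sigma_j=\sigma_{j-2}l_k$ and
$\sigma_jr_k=r_k\sigma_{j-2}$.

\subsection{Squares and unlinks}

\begin{lemma}\label{lem:square}
If $XY$ and $X\sigma_kY$ are good, then $X\sigma_k^2Y$ is good.
\end{lemma}

\begin{proof}
Put $A=l_k\sigma_{k+1}$ and $B=\sigma_{k+2}\sigma_{k+1}r_k$. Then
\begin{align*}
AB&=l_k\sigma_{k+2}\sigma_{k+1}\sigma_{k+2}r_k
   =\sigma_k(l_k\sigma_{k+1}r_k)\sigma_k=\sigma_k^2,\\
A\sigma_k^2B&=(l_k\sigma_{k+1}\sigma_k)\,\sigma_{k+2}\,(\sigma_k\sigma_{k+1}r_k)
   =l_{k+1}\sigma_{k+2}r_{k+1}=1,\\
Ar_kl_kB&=(l_k\sigma_{k+1}r_k)\,\sigma_k\,(l_k\sigma_{k+1}r_k)=\sigma_k.
\end{align*}
Apply Corollary \ref{cor:skein}(1) to the front $(XA)(BY)$.
\end{proof}

\begin{lemma}\label{lem:unlink}
The unlink $U_n=(l_1r_1)^n$ is good for all $n\geq1$.
\end{lemma}

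\begin{proof}
If $\rho=1$, then $U_1=U$ is good by way of the trivial cobordism, and Corollary
\ref{cor:skein}(2) takes us from $U_n$ to $U_{n+1}$.

Let $\rho\neq1$, and represent $U_n$ by the fronts $z=\pm(1-(x-3j)^2)^{3/2}$,
$1\leq j\leq n$. All its Reeb chords have degree $1\neq0$, so it has at most one
augmentation. Let $t(s)$ increase from $-1$ to $1$, with $t$ constant for small
and large $s$ and $t'>0$ where $t=0$. The fronts
\[
z=\pm s\,\big(t(s)-(x-3j)^2\big)^{3/2}
\]
define a filling $\Sigma$ by disks, over which every Maslov potential extends.
Its difference functions strictly increase with $s$, so it has no Reeb chords.
Thus $\alg(\Sigma)=\Z/2$, and $f_\Sigma$ is the unique augmentation of
$\alg(U_n)$.
\end{proof}

\subsection{Reduction of plats}
For a word $\beta$ in $\sigma_1,\dots,\sigma_{2n-1}$, let
$P_n(\beta)=l_1^n\,\beta\,r_1^n$ be its {\bf plat closure}. The cusps on each
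side join the strands $(1,2),(3,4),\dots,(2n-1,2n)$. Every Legendrian link is
isotopic to a plat, as one sees by pulling the cusps outward with the second
Reidemeister move; see \cite{Ng}.

The cusps on each side can be placed in any horizontal order, so for odd $i$ we
have $l_1^n=l_1^{n-1}l_i$ and $r_1^n=r_ir_1^{n-1}$. This has two consequences.
\begin{enumerate}
\item[(P1)] If $m$ is odd, then $P_n(\sigma_m\gamma)$ contains $l_m\sigma_m$. It
is therefore stabilized, and hence good.
\item[(P2)] If $m$ is even, then
$P_n(\sigma_m\sigma_{m-1}\gamma)=P_n(\sigma_m\sigma_{m+1}\gamma)$. Indeed,
\eqref{eq:R2} gives
$l_{m-1}\sigma_m\sigma_{m-1}=l_m=l_{m+1}\sigma_m\sigma_{m+1}$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:all}]
Suppose that some link is not good. Among the plats $P_n(\beta)$ that are not
good, choose one with $\beta$ as short as possible. Among the finitely many with
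this $n$ and this length, choose one for which the sum of the indices of the
letters of $\beta$ is largest. Commuting distant letters changes neither the
length nor the sum. The plat of the empty word is isotopic to $U_n$, so $\beta$
is non-empty by Lemma \ref{lem:unlink}.

\smallskip
\noindent{\bf Claim.} {\it Between any two occurrences of $\sigma_i$ in $\beta$
there is a $\sigma_{i-1}$.}

Otherwise $\beta$ has a subword $\sigma_iw\sigma_i$ with no $\sigma_{i-1}$ in
$w$. Take $i$ as large as possible, and then $w$ as short as possible. Then $w$
contains no $\sigma_i$, and by the maximality of $i$ it contains at most one
$\sigma_{i+1}$. Commuting letters therefore produces either $\sigma_i^2$ or
$\sigma_i\sigma_{i+1}\sigma_i$. In the first case the plat is good by Lemma
\ref{lem:square} and the minimality of the length. In the second case
\eqref{eq:R3} increases the sum of the indices. Both are contradictions, and the
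claim follows.

\smallskip
Let $j$ be the smallest index occurring in $\beta$. By the claim, $\sigma_j$
occurs exactly once.

\smallskip
\noindent{\bf Case 1:} {\it $j$ is even.} The cusps $l_{j-1}$ and $r_{j-1}$
commute past every letter of $\beta$ other than $\sigma_j$. This produces
$l_{j-1}\sigma_jr_{j-1}$, which we remove by \eqref{eq:R1}. What remains is a
plat $P_{n-1}(\beta')$ with $\beta'$ shorter than $\beta$, a contradiction.

\smallskip
\noindent{\bf Case 2:} {\it $j$ is odd.} Let $m\geq j$ be the least index such
that no $\sigma_{m+1}$ precedes the first $\sigma_m$. Then the first occurrences
of $\sigma_m,\sigma_{m-1},\dots,\sigma_j$ appear in this order. Hence, for
$j\leq i\leq m$, no $\sigma_{i-1}$ precedes the first $\sigma_i$. In particular,
the first $\sigma_m$ commutes to the beginning of $\beta$.

By (P1), $m$ is even, and so $m>j$. The first $\sigma_{m-1}$ is preceded by no
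$\sigma_{m-2}$ and, by the claim, by only one $\sigma_m$. It therefore commutes
to the second position, and we may assume $\beta=\sigma_m\sigma_{m-1}\gamma$.
Now (P2) increases the sum of the indices without changing $n$ or the length.
This contradiction completes the proof.
\end{proof}

\end{document}
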